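\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bk}{\Bbbk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Gr}{\mathcal{G}r}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Lp}{\mathsf{L}^+}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\Ist}{\mathcal{I}_!}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\ch}{ch}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
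\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Torsion on twisted affine Grassmannians]{Parity sheaves on twisted affine Grassmannians and\\ the ramified Mirkovi\'c--Vilonen problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the primes at which the standard spherical perverse sheaves on a twisted affine Grassmannian have torsion in their stalks. Outside type $A_{2n}^{(2)}$, these are exactly the bad primes of the absolute root system, which can differ from those of the dual group. In particular, even ramified unitary groups have no torsion at any prime. Following Achar and Rider, we use parity sheaves to turn the problem into one about tilting resolutions. We then solve that problem with Steinberg modules.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

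Let $\F$ be an algebraically closed field of characteristic $p>3$. Let $G$ be a simple adjoint group over $\F$, with a pinned automorphism $\sigma$ of order $r\in\{2,3\}$. Let $\sigma$ multiply the variable $u$ by a primitive $r$th root of unity. The \emph{twisted affine Grassmannian} is
\[
\Gr=G(\F((u)))^\sigma/\Lp,\qquad\text{where}\qquad \Lp=G(\F[[u]])^\sigma .
\]
It is the affine Grassmannian of a ramified form of $G$ over $\F((u^r))$. By Zhu~\cite{zhu} and Richarz~\cite{ri}, the $\Lp$-equivariant $\ell$-adic perverse sheaves on $\Gr$ are the representations of $H=(G^\vee)^\sigma$. Achar, Louren\c co, Richarz and Riche~\cite{alrr} extended this to integral and modular coefficients. Weyl modules for $H$ then correspond to the standard perverse sheaves $\Ist(\lambda,\Z_\ell)$.

For split groups, Mirkovi\'c and Vilonen conjectured that standard sheaves have torsion-free stalks~\cite[Conjecture~13.3]{mv}. Juteau~\cite{ju} found counterexamples at bad primes. Achar and Rider~\cite{ar} proved the conjecture at the good primes for which tilting modules correspond to parity sheaves. Mautner and Riche~\cite{mr} then showed that every good prime has this property, improving the bounds of~\cite{jmw2}. These results concern split groups only. In this paper we answer the same question for twisted affine Grassmannians.

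\begin{thm}\label{thm:main}
Let $\Gr$ be of one of the types in Table~\ref{tab}, and let $\ell\ne p$ be a prime. The stalks of $\Ist(\lambda,\Z_\ell)$ are torsion-free for all $\lambda$ if and only if $\ell$ does not appear in the last column. In that case, the stalks of $\Ist(\lambda,\F_\ell)$ are concentrated in degrees of one parity.
\end{thm}

\begin{table}[ht]
\begin{tabular}{l|c|c}
Type & $H$ & Primes with torsion\\ \hline
$A_{2n-1}^{(2)}$, $n\ge2$ & $\mathrm{Sp}_{2n}$ & none\\
$A_{2n}^{(2)}$, $n\ge2$ & $\mathrm{SO}_{2n+1}$ & $2$\\
$D_{n+1}^{(2)}$, $n\ge3$ & $\mathrm{Spin}_{2n+1}$ & $2$\\
$D_4^{(3)}$ & $G_2$ & $2$\\
$E_6^{(2)}$ & $F_4$ & $2,\ 3$
\end{tabular}
\medskip
\caption{Torsion on twisted affine Grassmannians}\label{tab}
\end{table}

The answer is not determined by $H$. The split groups dual to $\mathrm{Sp}_{2n}$ and $G_2$ have $2$-torsion and $3$-torsion respectively~\cite{ju}, and both disappear in the twisted setting. In type $A_{2n-1}^{(2)}$, the statement of Mirkovi\'c and Vilonen holds in its original form, with no prime excluded.

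One twisted type, $A_2^{(2)}$, is missing from the table. There we prove torsion-freeness for odd $\ell$, but do not decide the case $\ell=2$. Odd unitary groups also have a second class of special parahoric subgroups, which we do not treat.

\subsection{The constructible side}

We work with \'etale sheaves, ignore Tate twists, and put $\bk=\F_\ell$. Let $\bX\supset\bX^+$ be the weights and the dominant weights of $H$. The $\Lp$-orbits $j_\lambda:\Gr_\lambda\to\Gr$ are indexed by $\bX^+$. For $\Lambda=\bk,\Z_\ell,\Q_\ell$, set
\[
\Ist(\lambda,\Lambda)={}^pH^0\bigl(j_{\lambda!}\Lambda[\dim\Gr_\lambda]\bigr).
\]

\begin{defn}
A prime $\ell\neq p$ is \emph{admissible} unless $\ell=2$ and $\Gr$ has type $A_{2n}^{(2)}$.
\end{defn}

For admissible $\ell$, the group scheme $H$ is split reductive over $\Z_\ell$. We write $\Sat$ for the Satake equivalence, and $\cT(\lambda)$ for the image of the indecomposable tilting module $T(\lambda)$ over $\bk$.

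Following~\cite{jmw}, a complex is \emph{$*$-even} if its odd cohomology sheaves vanish, and \emph{even} if both it and its Verdier dual are $*$-even. The terms \emph{$*$-odd} and \emph{odd} are analogous. A complex is \emph{$*$-parity} if it is the sum of a $*$-even and a $*$-odd complex. It is \emph{parity} if it is the sum of an even and an odd one.

\subsection{The algebraic side}

Our strategy is that of Achar and Rider~\cite{ar}. Once tilting modules give parity sheaves, one can resolve a Weyl module by them, and parity vanishing becomes an exactness property of this resolution. Achar and Rider obtain exactness from perverse-coherent sheaves on the dual nilpotent cone. That step needs the characteristic to be good for the dual group, which fails in the two cases singled out above. We replace it by an argument that works in every characteristic.

\begin{thm}\label{thm:crit}
For admissible $\ell$, the following conditions are equivalent:
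\begin{enumerate}
\item Every $\cT(\lambda)$ is parity.
\item Every $\Ist(\lambda,\bk)$ is $*$-parity.
\item Every $\Ist(\lambda,\Z_\ell)$ has torsion-free stalks.
\end{enumerate}
\end{thm}

To prove this, we show that tensoring with the kernel of $\St\otimes\St\to\bk$, for a large Steinberg module $\St$, moves any failure of exactness up by one degree. A semismallness estimate for complexes of parity sheaves shows that this cannot go on forever.

\subsection{Outline of the paper}

Section~\ref{sec:back} collects background. The semismallness estimate is proved in~\S\ref{sec:cx}, and Theorem~\ref{thm:crit} in~\S\ref{sec:weyl}. In~\S\ref{sec:tilt} we verify condition~(1) for the primes not listed in Table~\ref{tab}. In~\S\ref{sec:main} we exhibit torsion at the listed primes and finish the proof of Theorem~\ref{thm:main}.

\section{Background on twisted affine Grassmannians}\label{sec:back}

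\subsection{Orbits and the Satake equivalence}

We refer to~\cite{pr,zhu} for the following facts. Let $I\subset\Lp$ be the Iwahori subgroup. The $I$-orbits $C_y\subset\Gr$ are indexed by $y\in\bX$, and $C_y$ is an affine space of some dimension $d(y)$. We also write $y$ for its torus-fixed point, and $e$ for the base point of $\Gr$. The extended affine Weyl group acts on $\bX$. For a simple reflection $s$, either $sy=y$ or $d(sy)=d(y)\pm1$.

The orbit $\Gr_\lambda$ is an affine space bundle over a partial flag variety of $G^\sigma$, and has dimension $\langle\lambda,2\rho^\vee\rangle$. Orbit closures are described by the dominance order for $H$. In a given component of $\Gr$, the dimensions of all $\Lp$-orbits have the same parity.

\begin{thm}[\cite{alrr}]\label{thm:sat}
Let $\ell$ be admissible, and let $\Lambda=\bk$, $\Z_\ell$ or $\Q_\ell$. There are monoidal equivalences
\[
\Sat:(\Rep H_\Lambda,\otimes)\to(\Perv_{\Lp}(\Gr,\Lambda),\star),
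\]
compatible with change of coefficients. One has $H^\bullet(\Gr,\Sat(V))=V$, with the $\mu$-weight space in degree $\langle\mu,2\rho^\vee\rangle$. Over a field, the simple module of highest weight $\lambda$ goes to the intersection complex of $\overline{\Gr_\lambda}$. Constant term functors for $\sigma$-stable parabolic subgroups correspond to restriction to Levi subgroups of $H$.
\end{thm}

As in~\cite{mv}, it follows that $\Ist(\lambda,\bk)$ corresponds to the Weyl module $\Delta(\lambda)$. Indeed, each is the projective cover of its simple quotient among the objects with weights $\le\lambda$. Hence $H^\bullet(\Ist(\lambda,\Z_\ell))$ has the same dimension after tensoring with $\bk$ as with $\Q_\ell$. It is therefore free, it is the Weyl module over $\Z_\ell$, and
\begin{equation}\label{eqn:red}
\Ist(\lambda,\Z_\ell)\otimes^L\bk\cong\Ist(\lambda,\bk).
\end{equation}

\begin{lem}\label{lem:uct}
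For admissible $\ell$, the sheaf $\Ist(\lambda,\Z_\ell)$ has torsion-free stalks if and only if $\Ist(\lambda,\bk)$ is $*$-parity.
\end{lem}
\begin{proof}
By~\eqref{eqn:red}, torsion in a stalk produces cohomology of $\Ist(\lambda,\bk)$ in two adjacent degrees. This is impossible for an indecomposable $*$-parity object. If there is no torsion, the stalks over $\bk$ have the same graded dimensions as those of $\Ist(\lambda,\Q_\ell)$. The latter is the intersection complex of a Schubert variety, and so is parity.
\end{proof}

The next observation is due to Juteau, Mautner and Williamson~\cite{jmw2} in the split case.

\begin{lem}\label{lem:partilt}
Let $\ell$ be admissible, and let $\cF\in\Perv_{\Lp}(\Gr,\bk)$ be parity. Then $\cF$ is tilting. If $\Gr_\lambda$ is open in its support, then $\cT(\lambda)$ is parity.
\end{lem}
\begin{proof}
We may assume that $\cF$ is indecomposable. Its parity is then that of the dimensions of the orbits in its component. The group $\Ext^1(\Ist(\mu,\bk),\cF)$ embeds in
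\[
\Hom(j_{\mu!}\bk[\dim\Gr_\mu],\cF[1])=H^{1-\dim\Gr_\mu}(\Gr_\mu,j_\mu^!\cF).
\]
This vanishes because $\Gr_\mu$ has no odd cohomology. So $\cF$ has a good filtration, and dually a Weyl filtration. If $\lambda$ is a maximal weight of $\cF$, then $\cT(\lambda)$ is a direct summand.
\end{proof}

\subsection{The quasi-minuscule orbit}\label{ss:cone}

Let $\vartheta$ be the dominant short root of $H$, and put $d=\dim\Gr_\vartheta$. The Schubert variety $\overline{\Gr_\vartheta}=\Gr_\vartheta\sqcup\{e\}$ is a projective cone with vertex $e$; see~\cite{hr}. More precisely, $\Gr_\vartheta$ is a line bundle over the orbit $Q$ of the highest weight line in a nontrivial eigenspace of $\sigma$ on $\mathrm{Lie}(G)$. Its Euler class $\eta$ is, up to sign, the class of that weight. Writing $h$ for the hyperplane class, we have:
\begin{itemize}
\item in type $A_{2n}^{(2)}$, $Q$ is a quadric of dimension $2n-1$, and $\eta=\pm2h$;
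\item in types $D_4^{(2)}$ and $D_4^{(3)}$, $Q$ is a quadric of dimension $5$, and $\eta=\pm h$;
\item in type $E_6^{(2)}$, $Q$ is a smooth hyperplane section of the $16$-dimensional Cayley plane, and $\eta=\pm h$.
\end{itemize}
Let $Q^\circ$ be the complement of the zero section. By~\cite[Proposition~1.4.23]{bbd}, for any $\ell\ne p$ we have
\begin{equation}\label{eqn:link}
\cH^{b-d}(\Ist(\vartheta,\Lambda))_e=
\begin{cases}H^b(Q^\circ;\Lambda)&\text{if }b\le d-2,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{lem:cone}
In types $D_4^{(2)}$, $D_4^{(3)}$ and $E_6^{(2)}$, the sheaf $\Ist(\vartheta,\bk)$ is $*$-even, and $\eta^{d/2-1}\ne0$ in $H^\bullet(Q;\bk)$.
\end{lem}
\begin{proof}
By~\eqref{eqn:link} and the Gysin sequence, it suffices to show that the map $\eta:H^{b-2}(Q;\bk)\to H^b(Q;\bk)$ is injective for $b\le d-2$. This is clear for the quadric, where $d=6$. In type $E_6^{(2)}$ we have $d=16$, so the weak Lefschetz theorem lets us replace $Q$ by the Cayley plane. The integral cohomology of the latter is generated by $h$ and a class of degree $8$, with no relation below degree $18$; see~\cite{dz}.
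\end{proof}

\section{Complexes of parity sheaves}\label{sec:cx}

The bigraded stalks in this section are a hands-on version of the mixed derived category of Achar and Riche~\cite{ari}, and the operators $F_s$ below are Rouquier complexes. We prove directly what we need. Coefficients are in $\bk$.

Let $\sP$ be the additive category of $I$-equivariant $*$-parity complexes on $\Gr$. For any complex $\cF$ and any $y\in\bX$, put
\[
\hh^n_y(\cF)=\cH^{n-d(y)}(\cF)_y .
\]
If $\cF$ is perverse, this vanishes for $n>0$. For a bounded chain complex $A=A^\bullet$ of objects of $\sP$, define
\[
E^{j,n}_y(A)=H^j\bigl(\hh^n_y(A^\bullet)\bigr),\qquad
a_y(A)=\max\{j+n: E_y^{j,n}(A)\neq0\},
\]
and $a(A)=\max_y a_y(A)$, with $\max\varnothing=-\infty$. The symbol $[1]$ always denotes the shift of sheaves, not of chain complexes.

For a simple reflection $s$ with parahoric subgroup $I_s\supset I$, let $\Theta_s\cF=\bk_{I_s/I}[1]\star\cF$. Restriction to the base point of $I_s/I$ gives a natural map $\epsilon:\Theta_s\cF\to\cF[1]$.

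\begin{lem}\label{lem:theta}
The functor $\Theta_s$ preserves $\sP$. For $\cF\in\sP$ and $d(sy)=d(y)+1$, there are natural exact sequences
\begin{gather*}
0\to\hh^n_{sy}(\cF)\to\hh^n_y(\Theta_s\cF)\xrightarrow{\epsilon}\hh^{n+1}_y(\cF)\to0,\\
0\to\hh^{n-1}_{sy}(\cF)\to\hh^n_{sy}(\Theta_s\cF)\to\hh^{n}_y(\cF)\to0.
\end{gather*}
If $sy=y$, there is a natural exact sequence
\[
0\to\hh^{n-1}_{y}(\cF)\to\hh^n_y(\Theta_s\cF)\to\hh^{n+1}_y(\cF)\to0.
\]
\end{lem}
\begin{proof}
In both cases, the stalk of $\Theta_s\cF[-1]$ at $y$ is the cohomology of a complex on $\mathbb P^1$. The stalks of this complex are $\cF_y$ at one point and $\cF_{sy}$ along the complementary affine line, where its cohomology sheaves are constant. The long exact sequence of this decomposition breaks up for parity reasons. This gives the first and third sequences. The second follows from the first, because $\Theta_s\cF$ is $I_s$-equivariant and so has the same stalks at $y$ and $sy$.
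\end{proof}

Let $F_sA$ be the total complex of $\epsilon:\Theta_sA\to A[1]$, with the two columns in degrees $0$ and $1$. Lemma~\ref{lem:theta} gives
\begin{equation}\label{eqn:F}
\begin{aligned}
E^{j,n}_y(F_sA)&\cong E^{j,n}_{sy}(A)&&\text{if }d(sy)=d(y)+1,\\
a_{sy}(F_sA)&\le\max\{a_y(A),\,a_{sy}(A)+1\}&&\text{if }d(sy)=d(y)+1,\\
a_y(F_sA)&\le a_y(A)+1&&\text{if }sy=y.
\end{aligned}
\end{equation}

We compare these rules with the action of the Hecke algebra on finitely supported functions $m:\bX\to\Z[v,v^{-1}]$. If $d(sy)=d(y)+1$, put
\[
(H_sm)(y)=m(sy),\qquad (H_sm)(sy)=m(y)+(v-v^{-1})m(sy).
\]
If $sy=y$, put $(H_sm)(y)=v\,m(y)$. Define
\[
\ch(A)(y)=\sum_{j,n}(-1)^j\dim\hh^n_y(A^j)\,v^n .
\]
Then $\ch(F_sA)=H_s\ch(A)$ by Lemma~\ref{lem:theta}. For an element $\omega$ of length zero, let $F_\omega$ and $H_\omega$ be translation by $\omega$.

\begin{defn}
The function $m$ \emph{dominates} $A$ if every nonzero $m(y)$ has positive leading coefficient, and $a_y(A)\le\deg m(y)$ for all $y$.
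\end{defn}

Positive leading terms cannot cancel, an observation familiar from Lusztig's bounds on structure constants~\cite{lu}. Thus~\eqref{eqn:F} implies the following.

\begin{lem}\label{lem:dom}
If $m$ dominates $A$, then $H_sm$ dominates $F_sA$, and $H_\omega m$ dominates $F_\omega A$.\qed
\end{lem}

\begin{lem}\label{lem:base}
Let $\cF\in\sP$, and let $\cG\in\sP$ be $\Lp$-equivariant. Then $\hh^n_e(\cF\star\cG)$ has a finite filtration, natural in $\cF$ and $\cG$, with subquotients
\[
\bigoplus_{n'+n''=n}\hh_y^{n'}(\cF)\otimes\hh_y^{n''}(\cG),\qquad y\in\bX .
\]
\end{lem}
\begin{proof}
The fiber of the convolution map over $e$ is a copy of $\Gr$. Hence $(\cF\star\cG)_e=R\Gamma(\Gr,\cF\otimes\cG')$, where $\cG'$ is obtained from $\cG$ by inversion in the loop group. The Weyl group of $H$ contains $-1$, so inversion preserves each double coset of $\Lp$. Therefore $\cG'$ and $\cG$ have naturally isomorphic stalks. Now filter $\Gr$ by closed unions of cells $C_y$. Since $\cF\otimes\cG'$ is $*$-parity, all connecting maps vanish. The subquotients are the groups $H^n_c(C_y,\cF\otimes\cG')$, which are as stated.
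\end{proof}

\begin{prop}\label{prop:semismall}
Let $\ell$ be admissible, and assume that every $\cT(\lambda)$ is parity. For bounded chain complexes $A$ and $B$ of tilting sheaves, we have
\[
a(A\star B)\le a(A)+a(B).
\]
\end{prop}
\begin{proof}
Tensor products of tilting modules are tilting, so the terms of $A\star B$ lie in $\sP$. After renumbering the terms, it suffices to show that $a(A),a(B)\le0$ implies $a(A\star B)\le0$.

The stalks of $A$ are constant along $\Gr_\mu$, and this orbit contains an open cell. Hence $a_y(A)\le d(y)-\dim\Gr_\mu$ whenever $C_y\subset\Gr_\mu$. Let $\cA$ be the sum of the $\cT(\mu)$ over the finitely many orbits on which some term of $A$ is nonzero. Then $\ch(\cA)$ dominates $A$. Choose $\cB$ in the same way for $B$.

Fix $z\in\bX$. There are simple reflections $s_1,\dots,s_q$ and an element $\omega$ of length zero such that $\omega s_q\cdots s_1z=e$, with each $s_i$ lowering the dimension by one. Put $F=F_\omega F_{s_q}\cdots F_{s_1}$. The first line of~\eqref{eqn:F} and the associativity of convolution give
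\begin{equation}\label{eqn:move}
E_z^{j,n}(A\star B)\cong E_e^{j,n}((FA)\star B),
\end{equation}
and likewise for $\cA$ and $\cB$. By Lemma~\ref{lem:dom}, $\ch(F\cA)$ dominates $FA$. Lemma~\ref{lem:base} and the K\"unneth formula now yield
\[
a_z(A\star B)\le\max_y\bigl(a_y(FA)+a_y(B)\bigr)\le\deg\sum_y\ch(F\cA)(y)\,\ch(\cB)(y).
\]
For the second inequality, note that all nonzero summands have positive leading coefficients. By Lemma~\ref{lem:base} and~\eqref{eqn:move} applied to $\cA$ and $\cB$, the last sum equals $\ch(\cA\star\cB)(z)$. This has degree $\le0$ because $\cA\star\cB$ is perverse.
\end{proof}

\section{Stalks of Weyl modules}\label{sec:weyl}

In this section $\ell$ is admissible. Recall that the bounded homotopy category of tilting $H_\bk$-modules is equivalent, as a tensor category, to $D^{\mathrm b}\Rep H_\bk$; cf.~\cite[\S2.2]{ar}. Suppose that all $\cT(\lambda)$ are parity. We may then define $E^{j,n}_y(V)$ and $a(V)$ for a finite-dimensional module $V$, using any bounded complex of tilting modules that represents it. A short exact sequence of modules gives a long exact sequence in $j$, for each $n$ and $y$.

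\begin{prop}\label{prop:vanish}
Assume that every $\cT(\lambda)$ is parity. Then $E_y^{j,n}(V)=0$ for all modules $V$, all $y$ and $n$, and all $j\ge1$.
\end{prop}
\begin{proof}
Let $q$ be a power of $\ell$, and let $\St$ be the Steinberg module of highest weight $(q-1)\rho$. (When $H=\mathrm{SO}_{2n+1}$, this weight lies in $\bX$ because $\ell$ is odd.) The module $\St$ is simple, self-dual and tilting. Take $q$ so large that $(q-1)\rho\pm\nu$ is dominant for each weight $\nu$ of $V$. By the tensor identity and Kempf vanishing~\cite{jan}, both $V\otimes\St$ and its dual have good filtrations. So $V\otimes\St$ is tilting, and hence so is $V\otimes\St\otimes\St$.

Let $R$ be the kernel of the evaluation map $\St\otimes\St\to\bk$. It is represented by this two-term complex, placed in degrees $0$ and $1$. We claim that $a(R)\le0$. By perversity, $E^{0,n}_y(R)=0$ for $n>0$. Since $\Sat(\bk)$ is the skyscraper sheaf at $e$, the only other group to consider is
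\[
E_e^{1,0}(R)=\operatorname{coker}\bigl(\cH^0(\Sat(\St\otimes\St))_e\to\bk\bigr).
\]
By adjunction, a nonzero morphism to the skyscraper sheaf is nonzero on this stalk. The cokernel vanishes, and the claim follows.

Put $V_1=V\otimes R$. Proposition~\ref{prop:semismall} gives $a(V_1)\le a(V)$. In the exact sequence
\[
0\to V_1\to V\otimes\St\otimes\St\to V\to0,
\]
the middle term is tilting, so its groups $E^{j,n}_y$ vanish for $j\neq0$. Therefore $E_y^{j,n}(V)\cong E_y^{j+1,n}(V_1)$ for $j\ge1$. Repeating this construction, with a new choice of $q$ each time, we obtain modules $V_i$ such that
\[
E_y^{j,n}(V)\cong E_y^{j+i,n}(V_i)\qquad\text{and}\qquad a(V_i)\le a(V).
\]
The group $E_y^{j+i,n}(V_i)$ is zero as soon as $j+i+n>a(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:uct}. If (2) holds, then $\cT(\lambda)$ is an iterated extension of $*$-parity sheaves of the same parity. It is also Verdier self-dual, so it is parity.

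Now assume (1), and choose a tilting resolution
\[
0\to\Delta(\lambda)\to T^0\to\cdots\to T^k\to0 .
\]
It gives a spectral sequence with first page $\hh^n_y(\Sat(T^j))$ and second page $E_y^{j,n}(\Delta(\lambda))$, converging to $\hh_y^{j+n}(\Ist(\lambda,\bk))$. By Proposition~\ref{prop:vanish}, the second page is concentrated in the column $j=0$. So the stalks of $\Ist(\lambda,\bk)$ embed in those of $\Sat(T^0)$. We may take $T^0=T(\lambda)$, and (2) follows.
\end{proof}

\section{Parity of tilting sheaves}\label{sec:tilt}

Convolution preserves parity complexes~\cite[Theorem~4.8]{jmw}. Indeed, an $I$-equivariant parity complex is a summand of a sum of shifts of Bott--Samelson complexes, and one applies Lemma~\ref{lem:theta} and Verdier duality. Moreover, $T(\lambda+\mu)$ is a summand of $T(\lambda)\otimes T(\mu)$. So, as in~\cite{jmw2}, condition~(1) of Theorem~\ref{thm:crit} need only be checked on generators of the monoid $\bX^+$.

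\subsection{Unitary groups}

Here we use nearby cycles on the local models of Pappas and Rapoport~\cite{pr3}. A related degeneration appears in the quaternionic Satake equivalence~\cite{cmno}.

\begin{prop}\label{prop:unitary}
In type $A_{N-1}^{(2)}$, every $\cT(\lambda)$ is parity for every admissible $\ell$.
\end{prop}
\begin{proof}
Let $V=\F^N$ carry a nondegenerate form $\beta$, alternating if $N=2n$ and symmetric if $N=2n+1$. Up to a universal homeomorphism, $\Gr$ is the space of lattices in $V((u))$ that are self-dual for $\beta(x,\bar y)$, where $\bar u=-u$. The monoid $\bX^+$ is generated by $\lambda_m=\varepsilon_1+\dots+\varepsilon_m$, $1\le m\le n$. The orbits $\Gr_{\lambda_i}$, $0\le i\le n$, consist of the self-dual lattices between $uV[[u]]$ and $u^{-1}V[[u]]$.

\emph{Step 1: the family.} For $t\in\mathbb A^1$, identify $V[u]/(u^2-t^2)$ with $V\oplus uV$. Equip it with the nondegenerate form
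\[
b(x+ux',\,y+uy')=\beta(x',y)-\beta(x,y'),
\]
which is the coefficient of $u$ in $\beta(\cdot,\bar\cdot)$. Let $\mathcal M\to\mathbb A^1$ be the projective family whose fiber over $t$ is the space of $u$-stable subspaces $\cL$ with $\cL=\cL^\perp$. Division by $u$ identifies $\mathcal M_0$ with the union of the orbits $\Gr_{\lambda_i}$. For $t\ne0$, evaluation at $u=\pm t$ identifies $V\oplus uV$ with $V\oplus V$. The points of $\mathcal M_t$ then become the subspaces $U\oplus U^\perp$ with $U\subset V$. So over $\Gm$, the family is the constant family of all Grassmannians of $V$.

Let $\Psi_m$ be the tame nearby cycles of $\bk[m(N-m)]$ on the Grassmannian of $m$-planes. It is a Verdier self-dual perverse sheaf on $\mathcal M_0$. The smooth group scheme of $u$-linear isometries acts on $\mathcal M$, so $\Psi_m$ is $\Lp$-equivariant.

\emph{Step 2: a contracting chart.} Fix $i$, and write $V=V_+\oplus V_0\oplus V_-$, where $V_\pm$ are isotropic of dimension $i$ and $V_0=(V_+\oplus V_-)^\perp$. The subspace
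\[
\cL_i=V_+\oplus uV_+\oplus uV_0
\]
is a point of $\Gr_{\lambda_i}$. It is complementary to $\cL_i'=V_-\oplus uV_-\oplus V_0$. Let $\Omega\subset\mathcal M$ be the open set where $\cL\cap\cL'_i=0$. It is a closed subscheme of $\mathbb A^1\times\Hom(\cL_i,\cL_i')$.

Let $g_z$ act on $V_+,V_0,V_-$ by $z^2,1,z^{-2}$, and put $\gamma_z(x+ux')=g_zx+zu\,g_zx'$. Then $\gamma_z$ rescales $b$ and carries $\mathcal M_t$ to $\mathcal M_{t/z}$. Its weights are $1,2,3$ on $\cL_i$ and $0,-1,-2$ on $\cL'_i$. So $\gamma$ contracts $\Omega$ to the point $\cL_i$ as $z\to\infty$.

For an equivariant complex under a contracting action, the stalk at the fixed point equals the global cohomology~\cite{sp}. Apply this to the direct image from $\{t\neq0\}$, after each Kummer cover of the $t$-line, and pass to the limit. We obtain
\[
(\Psi_m)_{\cL_i}\cong R\Gamma(\Omega^m_1,\bk)[m(N-m)],
\]
where $\Omega_1^m$ is the part of the fiber $\Omega_1$ on which $\dim U=m$.

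\emph{Step 3: the stalks.} At $t=1$, the subspace $\cL_i'$ consists of the pairs $(x_1+x_0,\,x_2+x_0)$ with $x_1,x_2\in V_-$ and $x_0\in V_0$. Let $\bar U$ be the image of $U\cap(V_0\oplus V_-)$ in $V_0$. The corresponding image for $U^\perp$ is $\bar U^\perp$. Thus $U$ lies in $\Omega_1$ if and only if
\[
U\cap V_-=0,\qquad U+(V_0\oplus V_-)=V,\qquad \bar U\cap\bar U^\perp=0 .
\]
The first two conditions define an affine space bundle over the Grassmannian of $(m-i)$-planes $\bar U\subset V_0$. So $\Omega^m_1$ has the same cohomology as the variety of nondegenerate $(m-i)$-planes in $V_0$. It is empty for $i>m$, and is an affine space for $i=m$.

When nonempty, this variety is $\Gamma/\Gamma'$, where $\Gamma$ is $\mathrm{Sp}(V_0)$ or $\mathrm{SO}(V_0)$. The identity component $\Gamma''$ of $\Gamma'$ is a product of two symplectic or two special orthogonal groups. It contains a maximal torus $S$ of $\Gamma$; in the orthogonal case this uses that $\dim V_0$ is odd. Since $\ell$ is admissible, it does not divide $|\Gamma'/\Gamma''|$, and $H^\bullet(\Gamma''/S;\bk)$ is generated by Chern classes of characters of $S$. By the Leray--Hirsch theorem, $H^\bullet(\Gamma/\Gamma';\bk)$ embeds in $H^\bullet(\Gamma/S;\bk)$, which lives in even degrees.

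Hence $\Psi_m$ is $*$-even or $*$-odd. Being self-dual, it is parity. The orbit $\Gr_{\lambda_m}$ is open in its support, so $\cT(\lambda_m)$ is parity by Lemma~\ref{lem:partilt}.
\end{proof}

\subsection{The remaining types}

We number the fundamental weights $\varpi_i$ of $H$ as in Bourbaki. The method is that of~\cite{jmw2}.

\begin{prop}\label{prop:others}
Every $\cT(\lambda)$ is parity in types $D_{n+1}^{(2)}$ and $D_4^{(3)}$ if $\ell\ge3$, and in type $E_6^{(2)}$ if $\ell\ge5$.
\end{prop}
\begin{proof}
\emph{Type $D_{n+1}^{(2)}$.} The weight $\varpi_n$ is minuscule, so $\cT(\varpi_n)$ is a shifted constant sheaf on a smooth closed orbit. Let $V$ be the vector representation. For odd $\ell$, the tensor square of the spin module $T(\varpi_n)$ is the even Clifford algebra, which is isomorphic to $\bigoplus_{m=0}^n\bigwedge^mV$. So $T(\varpi_m)$ is a summand of this square for each $m<n$.

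In the other two types, let $V=\Delta(\vartheta)$, of dimension $7$ or $26$. It is simple under our assumptions on $\ell$, so $\Sat(V)$ is self-dual. By Lemma~\ref{lem:cone}, $\Sat(V)$ is parity. The same then holds for $\Sat(\bigwedge^mV)$ when $m<\ell$, because $\bigwedge^m V$ is a summand of $V^{\otimes m}$.

\emph{Type $D_4^{(3)}$.} The highest weights of $V$ and $\bigwedge^2V$ are $\varpi_1$ and $\varpi_2$.

\emph{Type $E_6^{(2)}$.} The highest weights of $V$, $\bigwedge^2V$ and $\bigwedge^3V$ are $\varpi_4$, $\varpi_3$ and $\varpi_2$. The Weyl factors of $\bigwedge^2V$ are $\Delta(\varpi_3)$ and $\Delta(\varpi_1)$. If long roots have square length $2$, their Casimir values $(\lambda,\lambda+2\rho)$ are $24$ and $18$. These differ modulo $\ell$, so the two factors lie in different blocks. Hence $T(\varpi_1)$ is also a summand of $\bigwedge^2V$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

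It remains to find torsion at the primes in Table~\ref{tab}. In type $A_{2n}^{(2)}$ with $n\ge2$, the Gysin sequence gives $H^2(Q^\circ;\Z_2)=\Z/2$. Since $d=2n\ge4$, this group occurs in a stalk of $\Ist(\vartheta,\Z_2)$ by~\eqref{eqn:link}. In all other cases $\ell$ is admissible, and we use the following test.

\begin{lem}\label{lem:test}
Suppose that $\Ist(\lambda,\bk)$ is $*$-parity, and let $x\in\Delta(\lambda)=H^\bullet(\Ist(\lambda,\bk))$ be a nonzero lowest weight vector. Then $c\mapsto c\cdot x$ is injective on $H^\bullet(\overline{\Gr_\lambda};\bk)$.
\end{lem}
\begin{proof}
Let $\cF$ be the constant sheaf on $\overline{\Gr_\lambda}$, shifted by $\dim\Gr_\lambda$. The boundary of $\Gr_\lambda$ has codimension at least $2$, so ${}^pH^0(\cF)=\Ist(\lambda,\bk)$. The truncation map $\cF\to\Ist(\lambda,\bk)$ is an isomorphism over a dense open set, and is therefore injective on stalks. Both complexes are $*$-parity of the same parity. Filtering by cells, we see that the map is injective on global cohomology. It is linear over $H^\bullet(\overline{\Gr_\lambda};\bk)$, and sends $1$ to a multiple of $x$.
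\end{proof}

\begin{prop}\label{prop:torsion}
Let $\theta$ be the highest root of $H$. The sheaf $\Ist(\theta,\bk)$ is not $*$-parity in the following cases: type $D_4^{(3)}$ or $D_4^{(2)}$ with $\ell=2$, and type $E_6^{(2)}$ with $\ell=3$.
\end{prop}
\begin{proof}
Let $c$ be a generator of $H^2$ of the neutral component of $\Gr$. On the cone $\overline{\Gr_\vartheta}\subset\overline{\Gr_\theta}$, it restricts to a unit multiple of the Thom class. Put $k=d/2$, so that $k=3,3,8$ in the three cases. By Lemma~\ref{lem:cone}, $c^k\ne0$ in $H^\bullet(\overline{\Gr_\theta};\bk)$. By Lemma~\ref{lem:test}, it suffices to show that $c^kx=0$.

Over $\Q_\ell$, the class $c$ acts on the fiber functor through an element $\sum c_ie_i$ of the Lie algebra of $H$, where the $e_i$ are simple root vectors. This is because $c$ is primitive and has degree $2$; see~\cite[\S5]{zhu} and~\cite{yz}. The Weyl module $\Delta(\theta)_{\Z_\ell}$ is the Lie algebra of $H_{\Z_\ell}$. It is preserved by $c$, so $c_i\in\Z_\ell$. The $c_i$ only multiply each weight component of $c^kx$ by a monomial, so we may take them all equal to $1$. By symmetry, we may instead apply $f=\sum f_i$ to the highest root vector.

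By~\cite{ge}, there are root vectors $[\alpha]$ with $f_i[\alpha]=(q+1)[\alpha-\alpha_i]$ whenever $\alpha-\alpha_i$ is a positive root, where $q$ is maximal such that $\alpha+q\alpha_i$ is a root. Write roots by their coordinates in the simple roots. For $G_2$ and $B_3$ we find
\[
f^3[32]=2\,[11],\qquad f^3[122]=2\,[011]+2\,[110].
\]
For $F_4$, we have $f^3[2342]=[1232]$, and then
\begin{align*}
f^4[2342]&=2[1222]+[1231],\\
f^5[2342]&=2[1122]+3[1221],\\
f^6[2342]&=2[0122]+5[1121]+6[1220],\\
f^7[2342]&=7[0121]+5[1111]+16[1120],\\
f^8[2342]&=12[0111]+30[0120]+21[1110].
\end{align*}
In each case $f^k[\theta]$ is divisible by $\ell$.
\end{proof}

\begin{lem}\label{lem:levi}
In types $D_{n+1}^{(2)}$ with $n\geq3$ and $E_6^{(2)}$, some $\Ist(\lambda,\F_2)$ is not $*$-parity.
\end{lem}
\begin{proof}
There is a $\sigma$-fixed cocharacter $\chi$ whose centralizer is a standard Levi subgroup $M\subset G$ of type $D_4$, on which $\sigma$ acts by a nontrivial diagram automorphism. The corresponding Levi subgroup $H_M\subset H$ has type $B_3$. Choose $\lambda\in\bX^+$ restricting to the highest root of the derived group of $H_M$.

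Let $Z$ be the intersection of $\overline{\Gr_\lambda}$ with the component of $\Gr_M$ containing $\lambda$. Among the $\chi$-fixed points of $\overline{\Gr_\lambda}$, those in $Z$ have extremal weight on an ample line bundle. So for one of $\chi^{\pm1}$, the attracting set of $Z$ in $\overline{\Gr_\lambda}$ is $Z$ itself. On this component, the constant term of $\Ist(\lambda,\F_2)$ is thus a shift of its restriction to $Z$.

By Theorem~\ref{thm:sat}, this constant term corresponds to the sum of the weight spaces of $\Delta(\lambda)$ whose weights differ from $\lambda$ by sums of roots of $H_M$. That sum is the Weyl module of highest weight $\lambda$ for $H_M$~\cite[II.5.21]{jan}. Passing to the adjoint group of $M$, we identify a shift of $\Ist(\lambda,\F_2)|_Z$ with the sheaf $\Ist(\theta,\F_2)$ of type $D_4^{(2)}$. By Proposition~\ref{prop:torsion}, it is not $*$-parity, so neither is $\Ist(\lambda,\F_2)$.
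\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell$ is not listed in Table~\ref{tab}, then it is admissible, and every $\cT(\lambda)$ is parity by Proposition~\ref{prop:unitary} or~\ref{prop:others}. Theorem~\ref{thm:crit} gives both torsion-freeness and parity vanishing. The same argument covers odd $\ell$ in type $A_2^{(2)}$.

Suppose that $\ell$ is listed. Type $A_{2n}^{(2)}$ was treated at the start of this section. In each other case, Proposition~\ref{prop:torsion} or Lemma~\ref{lem:levi} provides a weight $\lambda$ for which $\Ist(\lambda,\bk)$ is not $*$-parity. By Lemma~\ref{lem:uct}, a stalk of $\Ist(\lambda,\Z_\ell)$ has torsion.
\end{proof}

\end{document}
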